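\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{main}{Main Theorem}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\kk}{\widetilde{k}}

\title{Many cliques with few edges: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kirsch and Radcliffe determined which graphs with $m$ edges and maximum degree at most $r$ have the most cliques of size at least two. We give a short, self-contained proof of their theorem, including the cases of equality. If some set of $r+1$ vertices misses fewer than $r/2$ edges, we delete it and use induction. If there is no such set, a double count shows that the graph has no more cliques per edge than $K_r$, which is too few.
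\end{abstract}

\section{Introduction}

How many cliques can a graph of maximum degree at most $r$ contain? When the number of vertices is given, Cutler and Radcliffe \cite{CR14} showed that it is best to take as many disjoint copies of $K_{r+1}$ as possible and make the remaining vertices into one more clique. Chase \cite{C20}, building on work of Gan, Loh, and Sudakov \cite{GLS15}, proved the same for cliques of each fixed size $t\ge3$, and Chao and Dong \cite{CD22} simplified his argument.

This paper concerns the problem in which the number of edges is given. Let $k_t(G)$ be the number of $t$-cliques of $G$, and put $\kk(G)=\sum_{t\ge2}k_t(G)$. We identify graphs that differ only in isolated vertices. The \emph{colex graph} $\cC(m)$ has as its edges the first $m$ pairs in the list
\[
 \{1,2\},\ \{1,3\},\ \{2,3\},\ \{1,4\},\ \{2,4\},\ \{3,4\},\ \dots.
\]
If $m=\binom c2+d$ with $0\le d<c$, then $\cC(m)$ is obtained from $K_c$ by adding a vertex of degree $d$. In the absence of a degree bound the problem is solved by the following case of the Kruskal--Katona Theorem \cite{K68,K63}, which we reprove in Section~\ref{sec:colex}.

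\begin{prop}\label{prop:kk}
Let $G$ have $m=\binom c2+d$ edges, where $0\le d<c$. For every $t\ge2$,
\[
 k_t(G)\le k_t(\cC(m))=\binom ct+\binom d{t-1}.
\]
Moreover, $\kk(G)=\kk(\cC(m))$ exactly when $G=\cC(m)$, or $d=1$ and $G=K_c\cup K_2$.
\end{prop}

\subsection{Main Result}

Let $\cG(m,r)$ be the class of graphs with $m$ edges and maximum degree at most $r$. We give a new proof of the following theorem of Kirsch and Radcliffe \cite{KR21}.

\begin{main}
Let $r\ge1$ and $m=a\binom{r+1}2+b$, where $a\ge0$ and $0\le b<\binom{r+1}2$. Every $G\in\cG(m,r)$ satisfies
\[
 \kk(G)\le\kk(aK_{r+1}\cup\cC(b)).
\]
The graphs attaining the bound are $aK_{r+1}\cup\cC(b)$ and, when $b=\binom c2+1$, also $aK_{r+1}\cup K_c\cup K_2$.
\end{main}

We know of two earlier proofs. The original one \cite{KR21} analyzes certain cliques, called clusters, by means of three folding operations, the fixed-loss estimates of \cite{CR14}, and a reweighting of the edges. For $3\le r\le6$ it also uses the theorem on triangles from \cite{KR19}. Chakraborti and Chen \cite{CC21} proved the stronger statement that $aK_{r+1}\cup\cC(b)$ maximizes each $k_t$. They combine Chase's theorem with an optimization over degree sequences and estimates for the number of non-cliques in neighborhoods. Both proofs treat disconnected graphs by a separate case analysis, in which edges are moved between colex graphs.

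The proof here needs none of these tools. It asks only whether some set of $r+1$ vertices misses fewer than $r/2$ edges. This threshold makes both answers easy to handle. Below it, at most $r-1$ edges leave the set, and the crudest bound on the cliques that use them is enough. At or above it, Proposition~\ref{prop:kk} bounds the number of $t$-cliques per edge by that of $K_r$, for every $t$.

Several ingredients come from earlier work. The division into a local argument and an averaging argument follows \cite{CR14,KR21}. The red and blue edges, the bound on cliques with a blue edge, and the comparison with $K_r$ all appear in \cite{KR21}, and induction across a small edge cut is used in \cite{CC21}. For the vertex problem, Gong, Wang, Zhu, and Yuan \cite{GWZY26} also average over vertices and apply the Kruskal--Katona Theorem to find a nearly complete neighborhood, which they then treat by switching edges. The minimum-degree induction in Section~\ref{sec:colex} is standard; see Wood \cite{W07}. Our contribution is the threshold $r/2$ and the two short estimates it permits, Lemmas~\ref{lem:local} and~\ref{lem:average}.

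Section~\ref{sec:colex} counts cliques in colex graphs. Sections~\ref{sec:local} and~\ref{sec:averaging} treat the two sides of the threshold, and Section~\ref{sec:proof} completes the induction. Section~\ref{sec:open} discusses cliques of a fixed size.

\section{Colex Graphs}\label{sec:colex}

Build $\cC(m)$ one edge at a time. When the edge $\{i+1,j+1\}$ arrives, where $0\le i<j$, the common neighbors of its ends form the clique $\{1,\dots,i\}$. Call $i$ the \emph{rank} of this edge. An edge of rank $i$ creates $\binom i{t-2}$ cliques of size $t$, and $2^i$ cliques in all. The successive ranks are $0;\ 0,1;\ 0,1,2;\ \dots$.

\begin{proof}[Proof of Proposition~\ref{prop:kk}]
We use induction on $m$. The case $m=0$ is trivial, so let $m\ge1$ and hence $c\ge2$. Discard isolated vertices and let $v$ be a vertex of minimum degree $\delta$. Since $\binom{\delta+1}2\le m<\binom{c+1}2$, we have $\delta\le c-1$. The last $c-1$ edges of $\cC(m)$ have the distinct ranks $d,\dots,c-2,0,\dots,d-1$. So the last $\delta$ edges create at least $\sum_{i<\delta}\binom i{t-2}=\binom\delta{t-1}$ cliques of size $t$, and
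\[
 k_t(G)\le k_t(G-v)+\binom\delta{t-1}\le k_t(\cC(m-\delta))+\binom\delta{t-1}\le k_t(\cC(m)).
\]

The listed graphs clearly have $\kk(G)=\kk(\cC(m))$. Conversely, this equation forces equality for every $t$. Taking $t=c$ shows that $G$ consists of a $c$-clique $K$ and $d$ extra edges, which settles the case $d\le1$. If $d\ge2$, taking $t=3$ gives $\binom d2$ triangles not contained in $K$. Each has two or three extra edges, and a pair of edges lies in at most one triangle. Hence every pair of extra edges forms a triangle with an edge of $K$. The extra edges therefore all join $K$ to the same outside vertex, and $G=\cC(m)$.
\end{proof}

From now on we fix $r$, put $M=\binom{r+1}2$, and write $g(m)=\kk(aK_{r+1}\cup\cC(b))$ for the bound in the Main Theorem. Since $\cC(M)=K_{r+1}$, the number $g(m)$ is the sum of the first $m$ terms of the sequence that repeats the $M$ numbers
\[
 1;\quad 1,2;\quad 1,2,4;\quad\dots;\quad 1,2,\dots,2^{r-1}
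\]
periodically. In particular $g$ is strictly increasing, and
\begin{equation}\label{eq:g}
 g(m+M)=g(m)+g(M),\qquad g(M-q)=g(M)-2^r+2^{r-q}\quad(0\le q\le r).
\end{equation}

\begin{lemma}\label{lem:window}
If $n\ge0$ and $0\le q<r/2$, then $g(n+q)\le g(n)+2^r-2^{r-q}$. The inequality is strict if $q\ge1$ and $n+q<M$.
\end{lemma}

\begin{proof}
Every term $2^i$ of the sequence is immediately preceded by $i$ smaller terms. As $r-q>q$, each of the $q$ largest values $2^{r-q},\dots,2^{r-1}$ occurs at most once among any $q$ consecutive terms. Such terms therefore sum to at most $2^r-2^{r-q}$, with equality only if all these values occur. The value $2^{r-1}$ does not occur before the $M$th term.
\end{proof}

\section{Near-Cliques}\label{sec:local}

\begin{definition}
A \emph{near-clique} of $G\in\cG(m,r)$ is a set $X$ of $r+1$ vertices containing fewer than $r/2$ nonadjacent pairs. These pairs are called \emph{red}, and the edges with exactly one end in $X$ are called \emph{blue}.
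\end{definition}

The idea of the next lemma is to complete $X$ to a $K_{r+1}$. We pay for the red pairs with the blue edges and, if those run out, with $q$ edges from the rest of the graph.

\begin{lemma}\label{lem:local}
Let $m\ge M$, and assume the Main Theorem for graphs with fewer than $m$ edges. If $G\in\cG(m,r)$ has a near-clique $X$ but contains no $K_{r+1}$, then $\kk(G)<g(m)$.
\end{lemma}

\begin{proof}
Let there be $\rho$ red pairs and $\beta$ blue edges, so that $1\le\rho<r/2$. By the degree bound, each vertex of $X$ lies in no more blue edges than red pairs. Thus $\beta\le2\rho\le r-1$.

We count three kinds of cliques. By Proposition~\ref{prop:kk} and \eqref{eq:g}, those inside $X$ number
\[
 \kk(G[X])\le g(M-\rho)=g(M)-2^r+2^{r-\rho}.
\]
A clique meeting both $X$ and its complement is the union of its blue edges, so there are at most $2^\beta-1$ of these. Finally, $G-X$ has $m'=m-M+\rho-\beta<m$ edges. Put $q=\max\{\rho-\beta,0\}$. Our assumption and Lemma~\ref{lem:window} give
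\begin{equation}\label{eq:rest}
 \kk(G-X)\le g(m')\le g(m-M+q)\le g(m-M)+2^r-2^{r-q}.
\end{equation}
Adding the three bounds, we obtain
\begin{equation}\label{eq:total}
 \kk(G)\le g(m)-1+2^{r-\rho}+2^\beta-2^{r-q}.
\end{equation}

Suppose that $\beta\ge1$. Then $q\le\rho-1$, and $\beta+q=\max\{\rho,\beta\}\le r-1$. So both $2^{r-\rho}$ and $2^\beta$ are at most $2^{r-q-1}$, and \eqref{eq:total} gives $\kk(G)<g(m)$.

Suppose that $\beta=0$. Then $q=\rho$ and the right side of \eqref{eq:total} equals $g(m)$, so it suffices to find a strict inequality in \eqref{eq:rest}. If $m'\ge M$, the first one is strict, because $G-X$ contains no $K_{r+1}$. If $m'<M$, the last one is strict by Lemma~\ref{lem:window}.
\end{proof}

\section{Averaging}\label{sec:averaging}

Throughout this section $r\ge2$. Put $L=\binom r2$, and let
\[
 \theta=\frac{\kk(K_r)}{L}=\frac{2^r-r-1}{L}
\]
be the number of cliques per edge in $K_r$. Wood \cite{W07} showed that $\kk(G)\le\theta m$ for all $G\in\cG(m,r-1)$. The same bound holds with maximum degree $r$ if there is no near-clique.

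\begin{lemma}\label{lem:average}
If $G\in\cG(m,r)$ has no near-clique, then $k_t(G)\le\frac mL\binom rt$ for every $t\ge2$. Consequently $\kk(G)\le\theta m$.
\end{lemma}

\begin{proof}
The case $t=2$ is trivial, so let $t\ge3$. We claim that the number $k_t(v)$ of $t$-cliques containing a vertex $v$ satisfies
\begin{equation}\label{eq:vertex}
 (t-1)k_t(v)\le\deg(v)\binom{r-2}{t-2}.
\end{equation}
If $\deg(v)\le r-1$, this holds because each edge at $v$ lies in at most $\binom{r-2}{t-2}$ cliques of size $t$. If $\deg(v)=r$, then $v$ and its neighbors do not form a near-clique, so the neighbors span at most $\binom r2-\lceil r/2\rceil=\binom{r-1}2+s$ edges, where $s=\lfloor r/2\rfloor-1$. By Proposition~\ref{prop:kk},
\[
 k_t(v)\le\binom{r-1}{t-1}+\binom s{t-2}.
\]
Now \eqref{eq:vertex} follows from $(t-1)\binom{r-1}{t-1}=(r-1)\binom{r-2}{t-2}$ and
\[
 (t-1)\binom s{t-2}\le2^{t-2}\binom s{t-2}\le\binom{2s}{t-2}\le\binom{r-2}{t-2}.
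\]
(The second expression counts the ways to choose $t-2$ elements from $s$ disjoint pairs, taking at most one from each pair.) Summing \eqref{eq:vertex} over $v$ gives $\binom t2k_t(G)\le m\binom{r-2}{t-2}$. This is the required bound, since $L\binom{r-2}{t-2}=\binom t2\binom rt$.
\end{proof}

\begin{lemma}\label{lem:density}
If $m\ge M$, then $\theta m<g(m)$.
\end{lemma}

\begin{proof}
We have $\theta r\le2^{r-1}$, because
\[
 2^r-r-1=\sum_{j\ge0}\min\{j,2\}\binom{r-1}j\le\sum_{j\ge0}j\binom{r-1}j=(r-1)2^{r-2}.
\]
Counting the cliques of $K_{r+1}$, of $K_{r+1}\cup K_{r-1}$, and of $K_{r+1}\cup\cC(L+1)$ therefore gives
\begin{alignat*}{2}
 g(M)&=2\theta L+r&&>\theta\cdot2L,\\
 g(2L+1)&=2\theta L+2^{r-1}&&\ge\theta(2L+r),\\
 g(2L+r+1)&=2\theta L+2^r&&\ge\theta(2L+2r).
\end{alignat*}
As $g$ is strictly increasing and $r\ge2$, these lines prove $g(m)>\theta m$ for $M\le m\le2L$, for $2L<m\le2L+r$, and for $2L+r<m\le2L+2r=2M$, respectively. Larger values of $m$ follow from $g(m+M)=g(m)+g(M)$.
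\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}
The listed graphs attain the bound, since $\kk(K_c\cup K_2)=\kk\bigl(\cC\bigl(\binom c2+1\bigr)\bigr)$. We prove the remaining assertions by induction on $m$. For $m<M$ they are given by Proposition~\ref{prop:kk}, so let $G\in\cG(m,r)$ with $m\ge M$.

If $G$ contains a $K_{r+1}$, the degree bound makes it a component. Thus $G=K_{r+1}\cup G'$ with $G'\in\cG(m-M,r)$, and by induction
\[
 \kk(G)=g(M)+\kk(G')\le g(M)+g(m-M)=g(m).
\]
Equality requires $G'$, and hence $G$, to have one of the listed forms.

If $G$ contains no $K_{r+1}$, then $r\ge2$, and $\kk(G)<g(m)$. This follows from Lemma~\ref{lem:local} when $G$ has a near-clique, and from Lemmas~\ref{lem:average} and~\ref{lem:density} when it has none.
\end{proof}

\section{Open Problems}\label{sec:open}

Our argument does not recover the theorem of Chakraborti and Chen \cite{CC21} on cliques of a fixed size. Lemma~\ref{lem:average} applies to each size separately, but Lemma~\ref{lem:density} does not. For example, when $r=8$ and $m=48$, Lemma~\ref{lem:average} allows $96$ triangles, whereas $K_9\cup\cC(12)$ has $95$. It would be interesting to find an equally short proof of their theorem, even for $t=3$.

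\begin{thebibliography}{99}

\bibitem{CC21}
D.~Chakraborti and D.~Q. Chen, \emph{Many cliques with few edges and bounded maximum degree}, Journal of Combinatorial Theory, Series B \textbf{151} (2021), 1--20. arXiv:2003.07943.

\bibitem{CD22}
T.-W. Chao and Z.~Dong, \emph{A simple proof of the Gan--Loh--Sudakov conjecture}, Electronic Journal of Combinatorics \textbf{29} (2022), no.~3, P3.59.

\bibitem{C20}
Z.~Chase, \emph{The maximum number of triangles in a graph of given maximum degree}, Advances in Combinatorics \textbf{2020:10} (2020), 5 pp.

\bibitem{CR14}
J.~Cutler and A.~J. Radcliffe, \emph{The maximum number of complete subgraphs in a graph with given maximum degree}, Journal of Combinatorial Theory, Series B \textbf{104} (2014), 60--71.

\bibitem{GLS15}
W.~Gan, P.-S. Loh, and B.~Sudakov, \emph{Maximizing the number of independent sets of a fixed size}, Combinatorics, Probability and Computing \textbf{24} (2015), no.~3, 521--527.

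\bibitem{GWZY26}
S.-C. Gong, J.-J. Wang, X.-H. Zhu, and B.-J. Yuan, \emph{Efficient enumeration of cliques in graphs with bounded maximum degree}, preprint (2026), arXiv:2601.01434.

\bibitem{K68}
G.~Katona, \emph{A theorem of finite sets}, Theory of Graphs (Proc. Colloq., Tihany, 1966), Academic Press, New York, 1968, pp.~187--207.

\bibitem{KR19}
R.~Kirsch and A.~J. Radcliffe, \emph{Many triangles with few edges}, Electronic Journal of Combinatorics \textbf{26} (2019), no.~2, P2.36.

\bibitem{KR21}
R.~Kirsch and A.~J. Radcliffe, \emph{Many cliques with few edges}, Electronic Journal of Combinatorics \textbf{28} (2021), no.~1, P1.26. arXiv:1912.09872.

\bibitem{K63}
J.~B. Kruskal, \emph{The number of simplices in a complex}, Mathematical Optimization Techniques, University of California Press, Berkeley, 1963, pp.~251--278.

\bibitem{W07}
D.~R. Wood, \emph{On the maximum number of cliques in a graph}, Graphs and Combinatorics \textbf{23} (2007), 337--352.

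\end{thebibliography}

\end{document}
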